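\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\GSD}{\mathrm{GSD}}

\title{Cage-Net Fracton Models On Arbitrary Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper computes the ground state degeneracy of the cage-net fracton model built from any $\mathbb Z_N$-graded unitary fusion category, on any closed oriented three-manifold cut into cells by leaves. For the X-cube model the ground states are labelled by a relative homology group. We determine exactly which models have a degeneracy that is multiplicative in the leaves, and show that the three-torus does not suffice to decide this. Finally, every closed oriented three-manifold has a foliated lattice on which the ground states are locally indistinguishable.
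\end{abstract}

\section{General Remarks}

The ground state degeneracy of a topological phase depends only on the topology of space. That of a fracton model also depends on the lattice. The whitepaper \cite{SM}, which is a survey and states no theorems, singles out fracton models as a challenge for the relation between lattice models and field theory, and asks about their relation to foliations. Here we take up the most basic form of this problem, the determination of the ground states, for the family of \emph{cage-net models}.

These models arise by coupling intersecting layers of two-dimensional topological order. Toric code layers give the X-cube model \cite{VHF,MLCH}, and string-net layers give non-abelian models \cite{PHSH}. The coupling can be understood as gauging a one-form symmetry common to all the layers \cite{SAW,GPTW}. That idea underlies our first proof. The construction for a general graded category on the cubic lattice is in \cite{GPTW}.

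Two earlier results are closest to ours. Shirley, Slagle, Wang and Chen \cite{SSWC} defined the X-cube model on other three-manifolds. In examples they found that $\log_2\GSD$, the logarithm of the degeneracy, is the sum of the first Betti numbers of the leaves minus a constant $c$. They explained the sum by a renormalization step that removes one leaf, and attributed $c$ to the way the leaves intersect. Ma, Malladi, Wang, Wang and Chen \cite{MMWWC} computed the degeneracy of the Ising cage-net model on the three-torus. It does not grow by integer factors, so that model admits no such step. We know of no earlier general formula for $c$, or for the degeneracy of a cage-net model with general layers.

Theorem 1 gives the degeneracy for all layers and all leaves at once. Theorem 2 identifies $c$. Theorem 3 shows that the same constant governs every cage-net model asymptotically, and decides when the corrections vanish. Theorem 4 supplies suitable leaves in every closed oriented three-manifold.

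\section{Ground States Of Cage-Net Models}

\subsection{Overview}

\paragraph{Leaves.}
Let $M$ be a closed connected oriented three-manifold. A \emph{filling surface} is a generic immersion $f:\Sigma\to M$ of a closed oriented surface whose triple points, double arcs, faces and complementary regions are the cells of a cell decomposition of $M$. The components $\Sigma_i$ are the \emph{leaves}, and $h_i$ is the genus of $\Sigma_i$. The cubic lattice in $T^3$ is the basic example.

The surface $\Sigma$ inherits a cell decomposition. Each edge of $M$ has two preimages and each face has one. We orient faces using $\Sigma$, and edges of $\Sigma$ using their images. Thus $f_*$ identifies the 2-chains of $\Sigma$ with those of $M$.

\paragraph{Layers.}
Let $\Gamma=\mathbb Z_N$, and let $A$ be its character group, written additively. Let $\C=\bigoplus_{g\in\Gamma}\C_g$ be a faithfully graded unitary fusion category, of global dimension $D=\sum_s d_s^2$. The \emph{anyons} are the simple objects of its Drinfeld center $\Z$.

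Half-braidings preserve degrees, so each anyon $x$ has a degree $|x|\in\Gamma$, and every degree occurs. Each $a\in A$ defines an invertible boson in $\Z$: the unit object of $\C$, with half-braiding $a(g)$ on $\C_g$. Its full braiding with $x$ is $a(|x|)$. Consequently
\begin{equation}\label{S}
S_{1x}=d_x/D,\qquad S_{a\otimes y,\,x}=a(|x|)^{\pm1}S_{yx},\qquad
\theta_{a\otimes x}=a(|x|)^{\pm1}\theta_x ,
\end{equation}
where the signs are conventions that will not matter.

Let $\mathcal H$ be the Levin--Wen space of $\Sigma$ with the vertex constraints imposed. It is the orthogonal sum, over labellings of the edges by simple objects of $\C$, of the tensor products of the fusion spaces at the vertices. We use the following established facts \cite{K,B,TV}.
\begin{enumerate}
\item[(F1)] $\mathcal H$ is the space of $\C$-string-nets on $\Sigma$ with one puncture in each face. Inserting a loop labelled $s$ around the puncture $p$ defines an operator $W_p(s)$. These operators commute for distinct $p$, obey the fusion rules, and satisfy $W_p(s)^\dagger=W_p(s^*)$.
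\item[(F2)] The projector $D^{-1}\sum_s d_s\,\overline{a(|s|)}\,W_p(s)$ fills the puncture with the anyon $a$, or its inverse according to convention. For $a=0$ it erases the puncture. The resulting spaces are those of the Reshetikhin--Turaev theory of $\Z$. In genus $h$, with anyons $x_1,\dots,x_n$, their dimension is
\[
\dim V_h(x_1,\dots,x_n)=\sum_y S_{1y}^{\,2-2h-n}S_{x_1y}\cdots S_{x_ny}.
\]
\item[(F3)] Cutting along a nonseparating simple closed curve gives $V_h(a)=\bigoplus_x V_{h-1}(x,x^*,a)$. The summand $x$ is spanned by nets that cross the curve in a single strand labelled $x$.
\end{enumerate}

\paragraph{The Coupling.}
For $g\in\Gamma$ put
\[
B_p(g)=\frac ND\sum_{s\in\C_g}d_sW_p(s),
\]
the sum being over simple objects. The elements $R_g=\sum_{s\in\C_g}d_s s$ of the fusion algebra satisfy $R_gR_{g'}=(D/N)R_{g+g'}$. Hence $B_p(0)$ is an orthogonal projector, and $B_p$ is a unitary representation of $\Gamma$ on its image.

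The degrees of the edge labels of a net form a cycle $\gamma\in Z_1(\Sigma;\Gamma)$. For $\mu\in C^1(\Sigma;A)$, let $E(\mu)$ multiply that net by the phase $\langle\mu,\gamma\rangle$. Since $B_p(g)$ adds $g\,\partial p$ to $\gamma$,
\begin{equation}\label{comm}
E(\mu)B_p(g)E(\mu)^{-1}=\langle\delta\mu(p),g\rangle\,B_p(g).
\end{equation}
The ground states of the cage-net model are the vectors of $\mathcal H$ fixed by
\begin{enumerate}
\item[(P)] $B_p(0)$, for every face $p$;
\item[(E)] $E(f^*\lambda)$, for every $\lambda\in C^1(M;A)$ supported on one edge;
\item[(C)] $\prod_{p\subset\bar q}B_p([q:p]g)$, for every 3-cell $q$ and every $g\in\Gamma$.
\end{enumerate}
Here $[q:p]$ is the incidence number. Condition (E) says that the two strings over an edge of $M$ have opposite degrees. By \eqref{comm} and $\delta^2=0$, the three conditions define local commuting projectors.

\subsection{Progress And Future Directions}

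\paragraph{The Degeneracy Formula.}
For $a,b\in A$ define
\begin{equation}\label{T}
T_h(a,b)=\sum_{x\,:\;b\otimes x\cong x}a(|x|)\left(\frac{D}{d_x}\right)^{2h-2}.
\end{equation}
This depends on $b$ only through the subgroup it generates. The substitution $x\mapsto x^*$ shows that it is real and even in $a$. By (F2), $T_h(a,0)=\dim V_h(a)$.

For $\alpha\in H^2(M;A)$, let $a_i(\alpha)\in A$ be its value on $\Sigma_i$. For $\lambda\in H^1(M;A)$, let $b_i(\lambda)$ be a generator of its group of periods on $\Sigma_i$.

\begin{theorem}
The ground space is isomorphic to
\begin{equation}\label{space}
\bigoplus_{\alpha\in H^2(M;A)}\Big(\bigotimes_i V_{h_i}(a_i(\alpha))\Big)^{H^1(M;A)},
\end{equation}
where $\lambda$ acts by $E(f^*\lambda)$. Its dimension is
\begin{equation}\label{main}
\GSD=\frac1{|H^1(M;A)|}\sum_{\alpha\in H^2(M;A)}\ \sum_{\lambda\in H^1(M;A)}\ \prod_i T_{h_i}\big(a_i(\alpha),b_i(\lambda)\big).
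\end{equation}
\end{theorem}

\begin{proof}
Impose (P) and diagonalize the operators $B_p(g)$. The joint eigenspaces $V(\beta)$ are labelled by \emph{flux cochains} $\beta\in C^2(M;A)$, with $B_p(g)$ acting by $\beta_p(g)$. Condition (C) is the equation $\delta\beta=0$. By \eqref{comm},
\begin{equation}\label{move}
E(\mu)V(\beta)=V(\beta-\delta\mu).
\end{equation}
Condition (E) asks for invariance under the group $C^1(M;A)$. The orbits of this group on cocycles $\beta$ are the classes $\alpha$, and every stabilizer is $Z^1(M;A)$. An invariant vector is therefore the same thing as one $Z^1(M;A)$-invariant vector in $V(\beta)$ for one representative $\beta$ of each class. Coboundaries act trivially, because $\partial\gamma=0$.

The space $V(\beta)$ is a tensor product over the leaves. On each leaf, \eqref{move} lets us move all the flux to one face, using an operator $E(\mu)$ that commutes with every $E(f^*\lambda)$. The flux in that face is $a_i(\alpha)$. Now (F2) gives \eqref{space}.

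The dimension of a space of invariants is the average of the traces. It remains to show that a class $\nu\in H^1(\Sigma_i;A)$ whose periods generate $\langle b\rangle$ has trace $T_h(a,b)$ on $V_h(a)$, where $h=h_i$. For $h=0$ we have $\nu=0$, and this is (F2).

Let $h\geq1$. Since $A$ is cyclic, we may choose the generator $b$ so that $\nu$ is $b$ times a primitive integral class. That class is dual to a nonseparating simple closed curve. Thus $E(\nu)$ evaluates $b$ on the total degree crossing the curve, and it acts on the summand $x$ of (F3) by $b(|x|)^{\pm1}$. By (F2), its trace is
\[
\sum_y S_{1y}^{\,2-2h}\,a(|y|)^{\pm1}\sum_x b(|x|)^{\pm1}S_{xy}\overline{S_{xy}} .
\]
By \eqref{S} and the unitarity of $S$, the inner sum is $1$ if $b\otimes y\cong y$ and $0$ otherwise. This is \eqref{T}.
\end{proof}

Fixed-point trace formulas like \eqref{T} are familiar for simple currents \cite{FS}. The pair $(\alpha,\lambda)$ is a class in $H^2(M\times S^1;A)$, so \eqref{main} has the form of a sum over two-form gauge fields. The lattice enters only through the genera of the leaves and the map $f^*$ on cohomology.

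\paragraph{The Three-Torus.}
Let $N$ be prime. Suppose that $\Z$ has $r$ anyons, of which $s$ are fixed by $A$. Then $T_1(0,0)=r$, and $T_1(a,b)=s$ in all other cases. Indeed, a fixed anyon has degree zero by \eqref{S}, which settles $b\ne0$. For $b=0$ and $a\neq0$, (F3) gives $\dim V_1(a)=\sum_x\dim\mathrm{Hom}(a\otimes x,x)=s$.

Take the cubic lattice with $L_1,L_2,L_3$ layers, and put $u_i=s^{L_i}$ and $v_i=r^{L_i}-s^{L_i}$. The number of pairs $(\alpha,\lambda)$ that vanish on $0,1,2$ or $3$ prescribed families of leaves is $N^6,N^3,N$ or $1$. Therefore
\begin{equation}\label{torus}
\GSD=N^3u_1u_2u_3+\sum_{\rm cyclic}v_1u_2u_3+N^{-2}\sum_{\rm cyclic}v_1v_2u_3+N^{-3}v_1v_2v_3 .
\end{equation}
For Ising layers $(N,r,s)=(2,9,1)$, and this becomes $(e_3+e_2+5e_1+45)/8$, where the $e_j$ are the elementary symmetric functions of the $9^{L_i}$. This is the formula of \cite{MMWWC}, obtained there by a different method. For $SU(2)_k$ layers we have $N=2$ and $r=(k+1)^2$, with $s=1$ for even $k$ and $s=0$ for odd $k$.

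\section{The X-Cube Model And Relative Homology}

\subsection{Overview}

Take $\C=\mathrm{Vec}_\Gamma$. Condition (P) is then empty, and (E) leaves one $\Gamma$-valued variable on each edge of $M$. For $N=2$, the equation $\partial\gamma=0$ gives the three cross terms at each vertex, and (C) flips the edges of a 3-cell. This is the X-cube model of \cite{SSWC}.

Write $K^j$ for the kernel of $f^*:H^j(M;A)\to H^j(\Sigma;A)$, and put
\[
\kappa=\frac{|K^1|\,|K^2|}{|H^1(M;A)|}.
\]
By $H_*(M,\Sigma;\Gamma)$ we mean the homology of the mapping cone of $f$.

\subsection{Progress And Future Directions}

\begin{theorem}
The X-cube ground space has a canonical basis labelled by $H_2(M,\Sigma;\Gamma)$, and $\GSD=\kappa\,|H^1(\Sigma;A)|$. In particular, for prime $N$,
\[
\log_N\GSD=\sum_i 2h_i-c,\qquad c=\dim H^1(M;A)-\dim K^1-\dim K^2 .
\]
\end{theorem}

\begin{proof}
For a 2-chain $m$ of $M$, write $\widetilde m$ for its lift to $\Sigma$. The ground states are the functions on
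\[
\Lambda=\{\gamma\in Z_1(\Sigma;\Gamma):f_*\gamma=0\}\big/\{\partial\,\widetilde{\partial q}:q\in C_3(M;\Gamma)\}.
\]
The mapping cone has chains $C_n(M)\oplus C_{n-1}(\Sigma)$ and differential $d(m,\gamma)=(\partial m+f_*\gamma,-\partial\gamma)$. Send a 2-cycle $(m,\gamma)$ to $\gamma+\partial\widetilde m$, which is a cycle killed by $f_*$. The boundary $d(q,\sigma)$ is sent to $\partial\,\widetilde{\partial q}$, so we obtain a map $H_2(M,\Sigma;\Gamma)\to\Lambda$.

Taking $m=0$ shows that this map is onto. If $\gamma+\partial\widetilde m=\partial\,\widetilde{\partial q}$, then $(m,\gamma)=d(q,\widetilde m-\widetilde{\partial q})$, so it is injective. The character group of $\Lambda$ is thus $H^2(M,\Sigma;A)$. Its order is read off from the exact sequence
\[
0\to K^1\to H^1(M;A)\to H^1(\Sigma;A)\to H^2(M,\Sigma;A)\to K^2\to0 .\qedhere
\]
\end{proof}

\paragraph{Consequences.}
The constant $c$ depends only on the homotopy class of $f$, however the leaves intersect. It satisfies $|c|\le\dim H^1(M;A)$, and so vanishes on homology spheres. On the cubic three-torus $K^1=K^2=0$, giving the familiar $c=3$.

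If the leaves are small spheres, then $\GSD=|H^2(M;A)|$. This proves the value $8$ found numerically on $T^3$ in \cite{SSWC}. By \eqref{main}, the same answer holds for every $\C$.

\section{Which Models Can Be Foliated?}

\subsection{Overview}

Replace each leaf $\Sigma_i$ by $L_i\ge1$ parallel copies. The result is again a filling surface, and its degeneracy $\GSD(L)$ is given by \eqref{main} with the $i$th factor raised to the power $L_i$.

A model is \emph{foliated} in the sense of \cite{SSWC} if leaves can be added by tensoring with decoupled two-dimensional systems and applying a finite-depth circuit. As observed in \cite{MMWWC}, this forces the degeneracy to grow by integer factors. We now decide when this obstruction occurs.

Put $n_h=T_h(0,0)$, the degeneracy of one layer of genus $h$. Let $\Z_{\rm ad}$ be the fusion subcategory generated by $H=\bigoplus_x x\otimes x^*$. An anyon lies in $\Z_{\rm ad}$ exactly when it braids trivially with all invertible anyons \cite{GN}.

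\subsection{Progress And Future Directions}

\begin{theorem}
For every $\C$ and every filling surface there is $\rho<1$ such that
\begin{equation}\label{asym}
\GSD(L)=\kappa\prod_i n_{h_i}^{L_i}\,\big(1+O(\rho^{\min_i L_i})\big).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If no nonzero $a\in A$ lies in $\Z_{\rm ad}$, the error term vanishes for every filling surface in every $M$.
\item[(b)] Otherwise there is a filling surface in some $F_h\times S^1$, with $F_h$ a surface of genus $h\ge1$, on which the model is not foliated. Precisely, take all $L_i$ even and fix $m\ge1$. If sufficiently many leaves $F_h$ are present, adding $2m$ more multiplies the degeneracy by a non-integer.
\item[(c)] If some nonzero $a\in A$ fixes an anyon, then (b) holds on the cubic three-torus. If none does, the error term vanishes there.
\end{enumerate}
\end{theorem}

\begin{proof}
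We have $|T_h(a,b)|<n_h$ unless $a=b=0$. If $b\ne0$, the term $x=1$ is missing from \eqref{T}. If $b=0$ and $a\ne0$, the phases $a(|x|)$ are not all equal. The dominant terms of \eqref{main} are therefore those with $\alpha\in K^2$ and $\lambda\in K^1$. This proves \eqref{asym}.

By factorization,
\begin{equation}\label{ad}
T_h(a,0)=\dim\mathrm{Hom}(a,H^{\otimes h}).
\end{equation}
Also, $b\otimes x\cong x$ implies that $b$ is a summand of $x\otimes x^*$. Under the hypothesis of (a), it follows that $T_h(a,b)=0$ whenever $(a,b)\neq(0,0)$. Only the dominant terms remain.

For (b), choose $a\neq0$ in $\Z_{\rm ad}$. By \eqref{ad}, $T_h(a,0)>0$ for some $h\ge1$. Take as leaves $F_h\times\{\mathrm{pt}\}$, with multiplicity $\ell$, and the tori over a system of simple closed curves that cuts $F_h$ into a cell complex. Fix the other multiplicities. Since $T$ is real and all multiplicities are even,
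\[
\GSD=\sum_t w_t\,t^{\ell},\qquad w_t\ge0,\quad 0\le t\le n_h ,
\]
with finitely many terms. The pair $(\alpha,\lambda)=(0,0)$ gives $w_{n_h}>0$.

Now take $\lambda=0$, and let $\alpha$ be pulled back from $F_h$ with value $a$. It vanishes on the tori, so $w_t>0$ for $t=T_h(a,0)$, and $0<t<n_h$. The ratio of the degeneracies at $\ell+2m$ and $\ell$ is therefore strictly less than the integer $n_h^{2m}$, and tends to it. For large $\ell$ it is not an integer.

For (c), equation \eqref{ad} shows that $T_1(a,0)$ counts the anyons fixed by $a$. If this is positive for some $a\ne0$, take $h=1$ above. If not, $T_1(a,b)=0$ for all $(a,b)\neq(0,0)$.
\end{proof}

\paragraph{The Three-Torus Is Not Enough.}
The conditions in (b) and (c) differ. Let $G$ be the group of order $2^{15}$ given by
\[
G=M_3(\mathbb F_2)\ltimes(\mathbb F_2^3\oplus\mathbb F_2^3),\qquad X\cdot(y,w)=(y,w+Xy),
\]
where $M_3(\mathbb F_2)$ is the additive group of matrices. Grade $\C=\mathrm{Vec}_G$ by $\mathrm{tr}\,X\in\mathbb Z_2$. The nonzero boson $a$ is the character $(-1)^{\mathrm{tr}\,X}$, and $V_h(a)=(\mathbb C[\mathrm{Hom}(\pi_1F_h,G)]\otimes a)^G$. So $T_h(a,0)$ counts the conjugacy classes of homomorphisms whose centralizer lies in $\ker a$.

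Given two elements of $G$, with components $y_1,y_2$, there is a rank one matrix $X$ of trace $1$ with $Xy_1=Xy_2=0$. It centralizes both elements, so $T_1(a,0)=0$.

In genus three, send the generators of three disjoint cycles to the elements $(0,y_j,0)$, with $y_1,y_2,y_3$ a basis, and send the dual generators to the identity. The centralizer is $\{X=0\}$, so $T_3(a,0)>0$.

This model thus has exactly multiplicative degeneracy on the cubic three-torus, and yet it is not foliated on $F_3\times S^1$.

\section{Foliated Lattices In Every Three-Manifold}

\subsection{Overview}

Filling surfaces exist in every closed three-manifold, since they are dual to cubulations; compare \cite{CT,Mo}. For a fracton phase one wants more. Following \cite{SSWC}, the leaves should come from three transverse foliations with compact leaves, possibly with singular leaves. The degeneracy should also be invisible to local operators, which can fail if some leaves have short essential loops. We show that both requirements can always be met.

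\subsection{Progress And Future Directions}

\begin{theorem}
Every closed oriented $M$ has a decomposition into unit cubes and a map $(x,y,z):M\to[0,1]^3$ that is an isometry on each cube, with the following properties.
\begin{enumerate}
\item[(a)] The level sets of $x,y,z$ at values in $(0,1)$ are closed embedded surfaces, and they meet transversally. Those of $x$ are Heegaard surfaces of positive genus. The levels $(j-\frac12)/L$, for $1\le j\le L$, form a filling surface.
\item[(b)] For every $\C$ and every $L\ge20$, an operator supported in a set of $\ell^\infty$-diameter at most $1/4$ compresses to a scalar on the ground space.
\end{enumerate}
\end{theorem}

Thus the ground states cannot be distinguished within $L/4$ lattice spacings. For $N\ge2$ their number grows exponentially in $L$, by \eqref{asym}, even when $M=S^3$.

\paragraph{Proof Of (a).}
Triangulate $M$ and subdivide barycentrically. Colour each new vertex by the dimension of its simplex. This defines a map $M\to\Delta^3$ that is a homeomorphism on each tetrahedron.

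Divide the box $Q=[0,1]\times[-1,1]^2$ into four unit cubes. Its boundary contains a subdivided tetrahedral graph, as follows. Vertices $0,1$ are $(1,\pm1,0)$, and vertices $2,3$ are $(0,0,\pm1)$. Each of these pairs is joined by a straight segment. The other four edges are the paths
\[
(1,\epsilon,0)\to(1,\epsilon,\eta)\to(0,\epsilon,\eta)\to(0,0,\eta),\qquad\epsilon,\eta=\pm1 .
\]
This graph cuts $\partial Q$ into four discs, arranged like the faces of $\Delta^3$. Hence there is a piecewise linear homeomorphism $\Delta^3\to Q$ taking each face onto a union of unit squares. Pull the cubes back to $M$, and fold $Q$ onto $[0,1]^3$ by taking absolute values of the last two coordinates.

A level set at a value in $(0,1)$ meets each cube in a square. These squares form a closed two-sided surface, because the link of each edge is a circle. The chosen levels are the midplanes of the subdivision into cubes of side $1/L$. They cut $M$ into the cells dual to that subdivision, so they fill.

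Finally, a level set of $x$ meets each tetrahedron in a quadrilateral separating the edge $01$ from the edge $23$. It is therefore the standard Heegaard surface between the 1-skeleton of the triangulation and the dual 1-skeleton. \qed

\paragraph{Proof Of (b).}
For a vertex $v$ of the unit cubes and $r<1$, let $U(r)$ consist of the points in the cubes at $v$ whose coordinates differ from those of $v$ by at most $r$. It is a closed ball. If $r$ is one of the chosen levels, then $U(r)$ is a union of lattice cells and $f^{-1}U(r)$ is a disjoint union of discs.

The given operator $O$ is supported in $U(3/4)$ for some $v$. Since $L\geq20$, there are four consecutive levels in $[3/4,1)$. They give balls $U_0\subset U_1\subset U_2\subset U_3$, with $O$ supported in $U_0$. A closed cell that meets $U_j$ lies in $U_{j+1}$ and not in its boundary.

We first recall the usual argument for decoupled layers; compare \cite{QW}. Let $P_j$ be the projector onto zero flux in all faces of $U_j$. We claim that
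\begin{equation}\label{lto}
P_3O'P_3=o\,P_3\quad\text{for some scalar $o$, whenever $O'$ is supported in $U_1$.}
\end{equation}
By (F2), nets may be pushed to the boundaries of the discs $f^{-1}U_3$. So the image of $P_3$ is spanned by vectors $P_3\phi$, where $\phi$ is trivial on every edge meeting $U_2$. Then $P_2\phi=\Omega\otimes\phi_{\rm out}$, where $\Omega$ spans the one-dimensional string-net space of the discs $f^{-1}U_2$ with empty boundary. The operator $O'$ does not change the edges leaving these discs. Hence $P_2O'P_2\phi=oP_2\phi$, with $o$ independent of $\phi$. The remaining factors of $P_3$ commute with $O'$, and \eqref{lto} follows.

Now write a ground state as $\psi=\sum_\beta\psi_\beta$, with $\beta\in Z^2(M;A)$ and $\psi_\beta\in V(\beta)$. By (E),
\[
\psi_{\beta-\delta\lambda}=E(f^*\lambda)\psi_\beta\qquad\text{for all }\lambda\in C^1(M;A).
\]
Let $\psi'$ be another ground state. The matrix element $\langle\psi'_{\beta+\zeta}|O|\psi_\beta\rangle$ vanishes unless $\zeta\in Z^2(U_1,\partial U_1;A)$. As $H^2(U_1,\partial U_1;A)=0$, each such $\zeta$ is $\delta\lambda_\zeta$ for some $\lambda_\zeta\in C^1(U_1,\partial U_1;A)$. Therefore
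\[
\langle\psi'|O|\psi\rangle=\sum_\beta\langle\psi'_\beta|O_1|\psi_\beta\rangle,\qquad O_1=\sum_\zeta E(f^*\lambda_\zeta)\,O ,
\]
and $O_1$ is supported in $U_1$.

Next, $H^2(U_3;A)=0$. For each $\xi\in Z^2(U_3;A)$ choose $\mu_\xi\in C^1(U_3;A)$ with coboundary $\xi$ on $U_3$, and extend it by zero. Every cocycle is uniquely $\beta_0+\delta\mu_\xi$, where $\beta_0$ is a cocycle vanishing on $U_3$. Thus
\[
\langle\psi'|O|\psi\rangle=\sum_{\beta_0}\langle\psi'_{\beta_0}|O'|\psi_{\beta_0}\rangle,\qquad
O'=\sum_\xi E(f^*\mu_\xi)\,O_1\,E(f^*\mu_\xi)^{-1}.
\]
Each $E(\mu)$ is a product of one-edge phases, so $O'$ is still supported in $U_1$. By \eqref{lto}, the sum equals
\[
o\sum_{\beta_0}\langle\psi'_{\beta_0}|\psi_{\beta_0}\rangle=\frac{o}{|Z^2(U_3;A)|}\,\langle\psi'|\psi\rangle .
\]
This proves (b). \qed

\section{Some Omissions}

Several questions lie outside these results. Theorem 3(a) removes the obstruction coming from the degeneracy, but it does not construct a circuit that adds a leaf. Nor does (b) exclude the more general renormalization steps of \cite{WMSHC}. The decomposition \eqref{space} and its proof hold for any finite abelian grading group, but the trace formula \eqref{T} uses cyclicity. Throughout we have required the faces and regions of the lattice to be cells, and lattices with annular faces, for example, are not covered. Finally, all of our leaves are compact. Foliations with noncompact leaves remain to be understood.

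\end{document}
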